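\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\I{\mathbb I}
\newcommand\rmi{\mathrm i}
\newcommand\rmd{\mathrm d}
\newcommand\Fix{\operatorname{Fix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The heavy top in the nonholonomic Suslov problem:\\
Strange attractors, mixed dynamics and chaos of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a heavy rigid body with a fixed point whose angular velocity is orthogonal to an axis fixed in the body. We prove that strange attractors occur for some position of the centre of mass if and only if this axis is not a principal axis of inertia. For every such inertia tensor there is an open set of positions for which a positive measure set of energy levels carries strange attractors with Sinai--Ruelle--Bowen measures. As a result, the motions with a positive Lyapunov exponent fill a set of positive volume in the phase space.

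The same bodies have intervals of energy in which, generically, infinitely many stable, completely unstable and elliptic periodic motions accumulate on one horseshoe. The proofs are not computer assisted.
\end{abstract}

\section{Introduction}
A homogeneous nonholonomic constraint does no work, but it can destroy the invariance of the phase volume. A mechanical system can therefore conserve energy and still have attractors. The basic example in rigid body dynamics is due to Suslov \cite{Su}. A body with inertia tensor $\I$ rotates about a fixed point, and its angular velocity $\omega$ stays orthogonal to a unit vector $a$ fixed in the body. In a uniform gravitational field the equations are
\begin{equation}\label{suslov}
\I\dot\omega=\I\omega\times\omega+\gamma\times b+\varkappa a,\qquad
\dot\gamma=\gamma\times\omega,\qquad \langle a,\omega\rangle=0 .
\end{equation}
Here $\gamma$ is the vertical unit vector, $b$ is the radius vector of the centre of mass multiplied by the weight, and $\varkappa$ is the reaction. We call the body \emph{balanced} if $a$ is an eigenvector of $\I$, and \emph{unbalanced} otherwise.

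A balanced body has an invariant volume \cite{Ko}. For such bodies the integrable cases of Kharlamova and Kozlov are known (see \cite{Ko}), and the absence of additional integrals was proved under various assumptions in \cite{Zi,MP,MaV}.

An unbalanced body with $b=0$ passes asymptotically from one permanent rotation to another. Fedorov, Maciejewski and Przybylska \cite{FMP} asked when this motion is integrable. Under one restriction on $\I$, they solved the Poisson equations in hypergeometric functions and computed the angle between the limit axes; see also \cite{BKM}.

When gravity acts on an unbalanced body, the picture is much richer. Bizyaev, Borisov and Kazakov \cite{BBK} found strange attractors numerically, as had been done for the rattleback in \cite{BM}. Computations also show attractors and repellers which overlap (see \cite{BBK,Ka}). This regime is called \emph{mixed dynamics} and is regarded as a third type of chaos, besides the conservative and the dissipative ones \cite{GT}. We know of no published proof that the Suslov top has either regime. Non-integrability theorems do not give them, and neither does a horseshoe, which attracts only a set of zero volume.

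In the present paper we prove that both regimes occur for \emph{every} unbalanced inertia tensor. It is enough that the centre of mass lie close to the plane $\langle a,b\rangle=0$, but not in it, and away from two lines of this plane. The only parameter that has to be selected is the energy. So each of these bodies moves chaotically for a set of initial conditions of positive volume (Theorem~\ref{main}).

The mechanism is a heteroclinic cycle between two opposite permanent rotations. We find it by rescaling \eqref{suslov} to the Michelson equation \cite{Mi}, which has the explicit heteroclinic solution of Kuramoto and Tsuzuki \cite{KT}. The idea of using this solution to produce chaos near a nilpotent equilibrium is due to Ib\'a\~nez and Rodr\'iguez \cite{IR}. They found a topologically transversal connection in the opposite direction, and the resulting cycle was studied further in \cite{BIR}. Those works concern generic three-parameter unfoldings. Our family is reversible and has one parameter, and we need true transversality, which we prove.

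Cycles between two saddle-foci go back to Bykov \cite{By}. Tangencies near them were studied in \cite{By,LR}, and reversible cycles in \cite{LTW,DIK}. Mixed dynamics near heteroclinic tangencies of surface maps was discovered in \cite{GST97} and established for reversible maps in \cite{LS,DGGLS}. We follow the strategy of the last three papers once the necessary tangency has been found.

\paragraph{Contents of the paper.}
In Section 2 we write the reduced equations and state the main theorem.

In Section 3 the flow on suitable energy levels is shown to be a small reversible perturbation of the Michelson equation, with non-zero divergence at the equilibria.

In Section 4 we prove that the Michelson equation has a non-degenerate heteroclinic cycle.

Section 5 describes the return map near any reversible cycle of this kind. It contains a H\'enon family with small Jacobian, and a symmetric horseshoe with a homoclinic tangency.

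In Section 6 we deduce the existence of strange attractors and of mixed dynamics, and list some open questions.

\section{Equations of motion and the main theorem}
We take $a=(0,0,1)^T$, so that $\omega_3=0$, and from now on write $\omega=(\omega_1,\omega_2)^T$. Put
\[
A=\begin{pmatrix}I_{11}&I_{12}\\ I_{12}&I_{22}\end{pmatrix},\quad B=A^{-1},\quad
c=\begin{pmatrix}I_{13}\\ I_{23}\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $\tilde\gamma=(\gamma_1,\gamma_2)^T$, $\tilde b=(b_1,b_2)^T$. The body is unbalanced exactly when $c\ne0$. Equations \eqref{suslov} become the following system on $\R^2\times S^2$:
\begin{equation}\label{red}
A\dot\omega=J\bigl(\langle c,\omega\rangle\omega-b_3\tilde\gamma+\gamma_3\tilde b\bigr),\qquad
\dot{\tilde\gamma}=\gamma_3J\omega,\qquad
\dot\gamma_3=\gamma_1\omega_2-\gamma_2\omega_1 .
\end{equation}
It preserves the energy $E=\frac12\langle A\omega,\omega\rangle+\langle b,\gamma\rangle$, and we denote by $\mathcal M_h$ the compact level $E=h$. The involution $R(\omega,\gamma)=(-\omega,\gamma)$ reverses time. An orbit is \emph{symmetric} if it is $R$-invariant. Since $\operatorname{tr}BJ=0$, the divergence of \eqref{red} with respect to the standard volume equals
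\begin{equation}\label{div}
\langle Bc,J\omega\rangle .
\end{equation}

A \emph{strange attractor} of a surface diffeomorphism is a compact invariant set of zero area which attracts an open set of points and contains a dense orbit with a positive Lyapunov exponent. An \emph{SRB measure} is an ergodic invariant probability measure with one positive and one negative exponent, whose conditional measures on unstable manifolds are absolutely continuous. A periodic orbit is a \emph{sink} or a \emph{source} if both multipliers lie inside, respectively outside, the unit circle. It is \emph{elliptic} if they are non-real and lie on the circle.

A reversible map has \emph{mixed dynamics} if there is a horseshoe which is contained in the closure of the set of sinks, in the closure of the set of sources, and in the closure of the set of symmetric elliptic orbits. Each of the three sets then consists of infinitely many orbits. A three-dimensional flow has any of these objects if its return map to a local cross-section does.

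\begin{problem}
For which inertia tensors can the system \eqref{red} have strange attractors or mixed dynamics?
\end{problem}

\begin{theorem}\label{main}
Let $\I_0$ be an unbalanced inertia tensor, and let $b_0$ satisfy
\begin{equation}\label{cond}
\langle b_0,a\rangle=0,\qquad \langle b_0,\I_0a\rangle\ne0,\qquad
\langle b_0,a\times\I_0^{-1}a\rangle\ne0 .
\end{equation}
Then for every $(\I,b)$ sufficiently close to $(\I_0,b_0)$ with $\langle b,a\rangle\neq0$ the following holds.
\begin{enumerate}
\item[(i)] For a set of energies $h$ of positive Lebesgue measure, the flow on $\mathcal M_h$ has a strange attractor carrying an SRB measure.
\item[(ii)] The initial conditions with a positive Lyapunov exponent form a set of positive Lebesgue measure in $\R^2\times S^2$.
\item[(iii)] There are infinitely many disjoint intervals of energy such that, for $h$ in a residual subset of each of them, the flow on $\mathcal M_h$ has mixed dynamics.
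\end{enumerate}
\end{theorem}

For any unbalanced $\I_0$, the inequalities in \eqref{cond} remove only two lines from the plane $\langle b_0,a\rangle=0$. The energy levels in (i) and (iii) are regular.

\begin{corollary}
The Suslov top with inertia tensor $\I$ has a strange attractor on some regular energy level, for some position of the centre of mass, if and only if it is unbalanced. The same is true for mixed dynamics.
\end{corollary}

\begin{proof}
If $c=0$, then by \eqref{div} each regular level carries a finite smooth invariant measure. Almost every point is then recurrent, so a compact set of zero volume cannot attract an open set. This excludes both strange attractors and sinks. The converse follows from Theorem~\ref{main}.
\end{proof}

The proof of Theorem~\ref{main} occupies the rest of the paper.

\section{Reduction to the Michelson equation}
The Michelson equation with parameter $m>0$ is
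\begin{equation}\label{mich}
x'''+x'=\tfrac12(m^2-x^2).
\end{equation}
We regard it as a system for $(x_1,x_2,x_3)=(x,x',x'')$. It is reversible with respect to
\begin{equation}\label{R}
R(x_1,x_2,x_3)=(-x_1,x_2,-x_3).
\end{equation}

\begin{lemma}\label{reduction}
Assume \eqref{cond}, and let $m$ vary in a compact interval of $(0,\infty)$. For $(\I,b)$ close to $(\I_0,b_0)$ with $b_3\ne0$, there are an analytic function $h(m)$ with $h'\ne0$, and coordinates $(x_1,x_2,x_3)$ on a part of $\mathcal M_{h(m)}$, with the following properties.
\begin{enumerate}
\item After a rescaling of time, \eqref{red} is an analytic family of vector fields, reversible with respect to \eqref{R}.
\item As $(\I,b)\to(\I_0,b_0)$, this family tends to \eqref{mich} on compact sets, with all derivatives in $(x,m)$.
\item Its linearization at the equilibrium close to $(-m,0,0)$ has non-zero trace.
\end{enumerate}
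\end{lemma}

\begin{proof}
Rotate the frame about $a$ so that $BJ\tilde b=Ke_1$ with $K\ne0$, where $e_1,e_2$ is the standard basis of $\R^2$. Then $\tilde b=K(I_{12},-I_{11})^T$. The vector $\I^{-1}a$ is proportional to $(-Bc,1)$, and
\[
\langle\tilde b,c\rangle=-K\det A\,(Bc)_2,\qquad \langle\tilde b,-JBc\rangle=Kc_1 .
\]
Hence \eqref{cond} means that $(Bc)_2$ and $c_1$ are non-zero at $(\I_0,b_0)$. There are two such frames, which differ by a half turn. We take the one in which $c_1b_3>0$.

Define $\varepsilon>0$ and $h$ by
\[
m^2\varepsilon^6=4K^2B_{22}^2\,c_1b_3,\qquad h=b_1-I_{11}\varepsilon^2 .
\]
For a fixed body $\varepsilon$ is a constant multiple of $m^{-1/3}$, and this constant tends to zero with $b_3$. In particular $h'(m)\ne0$.

Put $w=\gamma_1\omega_2-\gamma_2\omega_1$. As $b_2\ne0$, the functions $\omega_1,\gamma_3,w$ are coordinates on the energy levels near $\omega=0$, $\gamma=(1,0,0)$. We rescale them by
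\[
\omega_1=L\varepsilon^3x_1,\qquad K\gamma_3=L\varepsilon^4x_2,\qquad Kw=L\varepsilon^5x_3,
\qquad L=-\frac1{2KB_{22}c_1}.
\]
In these coordinates $R$ has the form \eqref{R}. The equation $E=h$ gives
\[
K\gamma_2=\varepsilon^2+O(\varepsilon^4),\qquad \gamma_1=1+O(\varepsilon^4),\qquad \omega_2=O(\varepsilon^5).
\]
Therefore \eqref{red} yields $\dot\gamma_3=w$ and
\begin{align*}
\dot\omega&=K\gamma_3e_1+(c_1\omega_1^2-b_3)Be_2+O(\varepsilon^8),\\
\dot w&=\gamma_1\dot\omega_2-\gamma_2\dot\omega_1-\gamma_3|\omega|^2
=B_{22}(c_1\omega_1^2-b_3)-\varepsilon^2\gamma_3+O(\varepsilon^8).
\end{align*}
In the time $\varepsilon t$ this reads
\[
x_1'=x_2+O(\varepsilon^2),\qquad x_2'=x_3,\qquad x_3'=\tfrac12(m^2-x_1^2)-x_2+O(\varepsilon^2).
\]
The remainders are analytic in $x,m,\varepsilon,\I,\tilde b$, also at $\varepsilon=0$. This proves the first two claims.

At the equilibrium, the linearization of \eqref{red} has the eigenvalue $0$ transversally to $\mathcal M_h$. So the trace on $\mathcal M_h$, in the original time, equals \eqref{div}, that is, $\omega_1\bigl((Bc)_2+O(\varepsilon^2)\bigr)$. This is non-zero because $x_1$ is close to $-m$.
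\end{proof}

The equilibria close to $(\pm m,0,0)$ are two opposite permanent rotations of the body about the vertical.

\section{The heteroclinic cycle}
Let $V_\mu$ be an analytic one-parameter family of vector fields in a domain of $\R^3$, reversible with respect to \eqref{R}. We say that it has a \emph{non-degenerate symmetric Bykov cycle} at $\mu=0$ if the following conditions hold.
\begin{itemize}
\item[(B1)] $V_0$ has an equilibrium $P$ whose eigenvalues are $1$ and $-\nu\pm\rmi\kappa$, up to a common positive factor, with $0<\nu<1$ and $\kappa>0$. We put $P^*=RP$.
\item[(B2)] A branch $\Gamma_1$ of $W^u(P)$ passes through a point of the line $\Fix R$. Let $\Sigma'$ be a small $R$-invariant planar cross-section at this point. As $\mu$ varies, the intersection of the branch with $\Sigma'$ crosses $\Fix R$ with non-zero speed.
\item[(B3)] The surfaces $W^u(P^*)$ and $W^s(P)$ intersect transversally along an orbit $\Gamma_2$ which passes through a point of $\Fix R$.
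\end{itemize}
By symmetry, $\Gamma_1$ goes from $P$ to $P^*$. The trace at $P$ is non-zero exactly when $\nu\ne1/2$.

In (B3), $W^s(P)$ is transversal to $\Fix R$. Otherwise its tangent plane would be spanned by $\Fix R$ and $V_0$, and so would be $R$-invariant. By the implicit function theorem, every reversible family which is $C^2$-close to $V_\mu$ thus satisfies (B1)--(B3) at a nearby value of $\mu$.

Throughout this section
\[
\lambda=\sqrt{11/19},\qquad n=1+\lambda^2=\tfrac{30}{19},\qquad m_*=\lambda n,\qquad
\varpi^2=n-\tfrac14\lambda^2=\tfrac{109}{76}.
\]

\begin{theorem}\label{cycle}
The family \eqref{mich} has a non-degenerate symmetric Bykov cycle at $m=m_*$, with $P=(-m_*,0,0)$ and $\nu=1/2$.
\end{theorem}

The eigenvalues at $P$ are the roots $\lambda$ and $-\lambda/2\pm\rmi\varpi$ of $r^3+r=m_*$, which gives (B1). The other two conditions are proved in the next three subsections.

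\subsection{The one-dimensional connection---analysis of moments}
Put $T=\tanh(\lambda t/2)$, $z=1-T^2$ and $D=\lambda^{-1}\rmd/\rmd t$. Then
\begin{equation}\label{rules}
Dz^j=-jTz^j,\qquad D(Tz^j)=(j+\tfrac12)z^{j+1}-jz^j .
\end{equation}
With these rules one checks that the function of Kuramoto and Tsuzuki
\[
x_*=m_*T\bigl(1-\tfrac{11}2z\bigr),\qquad x_*'=\lambda m_*\bigl(6z-\tfrac{33}4z^2\bigr),
\]
solves \eqref{mich} for $m=m_*$. It is odd, it tends to $-m_*$ as $t\to-\infty$, and $x_*'(0)\ne0$. It defines $\Gamma_1$, and we take $\Sigma'\subset\{x_1=0\}$.

Let $x(t,m)$, $t\le0$, be the continuation of $x_*$ along the unstable manifold, normalized by $x(0,m)=0$. Condition (B2) is the following statement.

\begin{lemma}
We have $\partial_mx''(0,m_*)\ne0$.
\end{lemma}

\begin{proof}
Define $\mathcal Lu=u'''+u'+x_*u$. The function $Y=\partial_mx(\cdot,m_*)$ is bounded with its derivatives for $t\le0$, and it satisfies $\mathcal LY=m_*$ and $Y(0)=0$. Suppose that $Y''(0)=0$. Then $Y$ extends to an odd solution, bounded on $\R$.

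Consider the adjoint equation $\psi'''+\psi'-x_*\psi=0$. Its even solutions form a plane, and so do its solutions which decay exponentially as $t\to+\infty$. Hence it has an even, exponentially decaying solution $\psi\ne0$. Integration by parts gives $\int_\R\psi\,\mathcal Lu\,\rmd t=0$ whenever $u$ and its derivatives grow at most polynomially. Put $N_j=\int_\R\psi z^j\,\rmd t$.

The choice $u=Y$ gives $N_0=0$. Next, from \eqref{mich} and \eqref{rules},
\[
\mathcal L(3x_*+tx_*')=3m_*^2-2x_*',\qquad
\tfrac{19}{\lambda}\mathcal LT=30-180z+\tfrac{627}4z^2 .
\]
Hence $8N_1=11N_2$ and $240N_1=209N_2$, so $N_1=N_2=0$. Finally,
$\frac{19}{\lambda}\mathcal L(Tz^j)$ is a linear combination of $z^j$, $z^{j+1}$ and $z^{j+2}$, in which $z^{j+2}$ has the coefficient
\[
\tfrac{11}4\bigl[\,60-(2j+1)(j+1)(2j+3)\bigr].
\]
The product takes the increasing values $3,30,105,\dots$, so this coefficient never vanishes. By induction all $N_j$ are zero. Since $\psi$ is even and $z$ maps $[0,\infty]$ homeomorphically onto $[0,1]$, the Weierstrass theorem gives $\psi=0$, a contradiction.
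\end{proof}

\subsection{The two-dimensional connection---a shooting argument}
\begin{lemma}\label{shoot}
For $m=m_*$, equation \eqref{mich} has an odd solution such that $x'(0)\le-7/5$, $x(t)<0$ for $t>0$, and $(x,x',x'')\to P$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Introduce
\[
y=x+m_*,\qquad \zeta=y'+\tfrac\lambda2y,\qquad W=y''+\lambda y'+ny,\qquad H=\zeta^2+\varpi^2y^2 .
\]
Equation \eqref{mich} implies
\begin{equation}\label{WH}
W'=\lambda W-\tfrac12y^2,\qquad \zeta'=W-\tfrac\lambda2\zeta-\varpi^2y,\qquad H'=2\zeta W-\lambda H .
\end{equation}
We consider the odd solutions with $x'(0)=s\in[-n^2,-7/5]$. For them
\[
W(0)=\lambda(s+n^2)\geq 0,\qquad \zeta(0)<0,\qquad H(0)=s^2+\lambda m_*s+nm_*^2\le n^4 .
\]
Let $\mathcal N=\{0\le W\le H/4\}$.

\emph{Step 1. While such a solution remains in $\mathcal N$, we have $y<m_*$ for $t>0$, and at each moment either $\zeta<0$ or $H<2$.}

Up to the first zero $t_1$ of $\zeta$ we have $H'\le-\lambda H$, so $H\le n^4e^{-\lambda t}$. In this period $y'<0$ whenever $y\ge0$, so $y<m_*$. At $t_1$, if it is reached, $\zeta'\ge0$. This gives $\varpi^2y\le W\le\varpi^2y^2/4$, and since $y\le m_*<4$ we get $y(t_1)\le0$.

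To bound $H(t_1)$, let $y_0$ solve $y_0''+\lambda y_0'+ny_0=0$ with $y_0(0)=m_*$ and $y_0'(0)=-n^2$. The function $H$ computed for $y_0$ equals $n^4e^{-\lambda t}$, and
\[
y_0'=-n^2e^{-\lambda t/2}\Bigl(\cos\varpi t+\frac{\lambda}{2\varpi}\sin\varpi t\Bigr).
\]
So $y_0$ decreases until the time
\[
t_0=\frac1\varpi\Bigl(\frac\pi2+\arctan\frac\lambda{2\varpi}\Bigr)=1.568\ldots<\frac\pi\varpi,
\qquad\text{and}\qquad n^4e^{-\lambda t_0}=1.88\ldots<2 .
\]
If $t_1\ge t_0$, it follows that $H(t_1)<2$. If $t_1<t_0$, we use that $W\ge0$, $s\ge-n^2$, and the Green function $e^{-\lambda t/2}\sin(\varpi t)/\varpi$ is non-negative on $[0,\pi/\varpi]$. This gives $0\ge y(t_1)\ge y_0(t_1)\ge y_0(t_0)$. Hence again $H(t_1)\le\varpi^2y_0(t_0)^2\le n^4e^{-\lambda t_0}<2$.

Once $H<2$, we have in $\mathcal N$
\begin{equation}\label{decay}
H'\le\bigl(\tfrac12|\zeta|-\lambda\bigr)H\le-\bigl(\lambda-1/\sqrt2\,\bigr)H ,
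\end{equation}
and $\lambda>1/\sqrt2$. So $H$ stays below $2$, and $y^2<2/\varpi^2=152/109<9900/6859=m_*^2$.

\emph{Step 2. The solution leaves $\mathcal N$ as soon as it meets the boundary.}

The faces $W=0$ and $4W=H$ meet only at $P$, which is not reached in finite time. By \eqref{WH}, $e^{-\lambda t}W$ is strictly decreasing, so $W$ becomes negative right after it vanishes. On the face $4W=H$,
\[
(4W-H)'=H\Bigl(2\lambda-\frac2{\varpi^2}+\frac{2\zeta^2}{\varpi^2H}-\frac\zeta2\Bigr),\qquad
2\lambda-\frac2{\varpi^2}=0.127\ldots>\frac18 .
\]
The bracket is positive if $\zeta<0$. If $H<2$, it exceeds $\frac18+\frac12\zeta^2-\frac12\zeta=\frac12(\zeta-\frac12)^2$. By Step 1 these cases are exhaustive.

\emph{Step 3. Shooting.}

Let $S_-$ be the set of $s$ for which the solution first leaves $\mathcal N$ through $W=0$. Let $S_+$ be the set of $s$ for which it first leaves through $4W=H$, or starts with $4W>H$. By Step 2 these are disjoint relatively open subsets of $[-n^2,-7/5]$. We have $-n^2\in S_-$. For $s=-7/5$ we have $W(0)=0.83\ldots$ and $H(0)=2.95\ldots$, so $-7/5\in S_+$.

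Hence some $s$ belongs to neither set. The corresponding solution stays in $\mathcal N$ for all $t\ge0$. By Step 1 and \eqref{decay}, $H$ and $W$ tend to zero, and $x=y-m_*<0$ for $t>0$.
\end{proof}

\subsection{Transversality}
Let $\Gamma_2$ be the orbit of the solution $x$ from Lemma~\ref{shoot}, and let $\Pi$ be the tangent plane to $W^s(P)$ at $t=0$. The tangent plane to $W^u(P^*)$ there is $R\Pi$. So the next lemma gives (B3) and completes the proof of Theorem~\ref{cycle}.

\begin{lemma}
The plane $\Pi$ is not $R$-invariant.
\end{lemma}

\begin{proof}
The plane $\Pi$ consists of the initial data of those solutions of $Y'''+Y'+xY=0$ which decay exponentially as $t\to+\infty$. The form $Q=YY''-\frac12Y'^2+\frac12Y^2$ satisfies $Q'=-xY^2$. Therefore, for every non-zero vector of $\Pi$,
\begin{equation}\label{Q}
Q(0)=-\int_0^\infty|x|\,Y^2\,\rmd t<0 .
\end{equation}
An $R$-invariant plane contains $(0,0,1)$ or $(0,1,0)$. The first vector has $Q(0)=0$, so it is not in $\Pi$.

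For the second vector $Q(0)=-1/2$, and
\[
Y(t)=\sin t+\int_0^t\bigl(1-\cos(t-\tau)\bigr)|x(\tau)|\,Y(\tau)\,\rmd\tau .
\]
The kernel is non-negative, so $Y\ge\sin t$ on $[0,\pi]$. The same representation for \eqref{mich} gives
$x(t)\le-\frac75\sin t+\frac12m_*^2(t-\sin t)$ on $[0,\pi]$. Thus
\[
\int_0^\pi|x|\,Y^2\,\rmd t\ \ge\ \frac75\cdot\frac43-\frac{m_*^2}2\Bigl(\frac{\pi^2}4-\frac43\Bigr)=1.04\ldots>\frac12 .
\]
This is incompatible with \eqref{Q}, so $(0,1,0)\notin\Pi$.
\end{proof}

\section{Analysis of the return map}
In this section and the next one we prove a statement which does not depend on the Suslov problem.

\begin{theorem}\label{general}
Let an analytic reversible family $V_\mu$ have a non-degenerate symmetric Bykov cycle at $\mu=0$, with $\nu\ne1/2$. Then every neighbourhood of $\mu=0$ contains
\begin{enumerate}
\item[(a)] a set of positive measure of values for which $V_\mu$ has a strange attractor carrying an SRB measure;
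\item[(b)] infinitely many disjoint intervals such that $V_\mu$ has mixed dynamics for $\mu$ in a residual subset of each of them.
\end{enumerate}
\end{theorem}

\subsection{Passage near the saddle-focus}
Let $\Sigma$ be a small $R$-invariant cross-section at the symmetric point of $\Gamma_2$. The orbits which start on $\Sigma$, on one side of $W^s(P)$, pass near $P$ and follow $\Gamma_1$ up to $\Sigma'$. They define a transition map $T_\mu$, which is a diffeomorphism onto its image. By reversibility the first return map to $\Sigma$ is
\[
F_\mu=R\,T_\mu^{-1}R\,T_\mu,\qquad RF_\mu R=F_\mu^{-1}.
\]
Put $\sigma=\nu+\rmi\kappa$ and $\epsilon_k=e^{-2\pi k/\kappa}$, so that $\epsilon_k^\sigma=\epsilon_k^\nu$.

\begin{lemma}\label{passage}
There are analytic coordinates $(\xi,\eta)$ on $\Sigma$, depending analytically on $\mu$, in which $R(\xi,\eta)=(\eta,\xi)$. There is also an identification of $\Sigma'$ with a neighbourhood of $0$ in $\C=\R^2$, under which $R$ is a real-linear reflection $\rho$. They can be chosen so that, as $k\to\infty$,
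\begin{equation}\label{Tk}
\mathcal T_k(X,\eta,M):=\epsilon_k^{-\nu}\,T_{\epsilon_k^\nu M}(\epsilon_kX,\eta)\ \longrightarrow\ X^\sigma g(\eta)+Mv_1 .
\end{equation}
Here $g$ is analytic, $g(0)=1$, $g'(0)/\sigma\notin\R$ and $\rho v_1\ne v_1$. The two real components in \eqref{Tk} converge uniformly on a complex neighbourhood of each compact subset of $\{X>0,\ |\eta|<\eta_0,\ M\in\R\}$, for some $\eta_0>0$. In particular, they converge with all derivatives.
\end{lemma}

\begin{proof}
We use a normal form of the type introduced by Ovsyannikov and Shilnikov (see \cite{SSTC}). All changes below are analytic in $\mu$.

Take coordinates $(z,y)\in\C\times\R$ near $P$ in which the stable manifold is $y=0$, the unstable one is $z=0$, and $y>0$ on $\Gamma_1$. Divide the field by a positive function so that $\dot y=y$. Linearize the focus on $y=0$ by Poincar\'e's theorem, which gives $\dot z=-\sigma_\mu z$ there, with $\sigma_0=\sigma$.

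The part of $\rmd z/\rmd y$ which is linear in $z$ is a system of two real equations with a simple pole at $y=0$. Its exponents differ by a non-real number. Hence a linear change of $z$, analytic in $y$ and equal to the identity at $y=0$, reduces it to its polar part. We obtain
\[
\dot y=y,\qquad \dot z=-\sigma_\mu z+y\,f(z,y,\mu),\qquad f=O(|z|^2).
\]
After scaling $y$, this is valid for complex $|y|<2$.

Consider the orbit through $(z_0,\xi)$, with $z_0$ and $\xi$ small. We complexify $z\in\R^2$, treating multiplication by $\sigma_\mu$ as a real matrix. We also allow complex $\xi$ and $\mu$ with $|\arg\xi|\le1$ and $|\mu\log\xi|\le1$. Along the path $y=\xi^{1-t}$, $0\le t\le1$, we have $\|(\xi/y)^{\pm\sigma_\mu}\|\le C|\xi/y|^{\pm\nu}$. So the substitution $z=(\xi/y)^{\sigma_\mu}u$ gives $|\rmd u/\rmd y|\le C'|\xi/y|^\nu|u|^2$. Since $\nu<1$, the integral of $|\xi/y|^\nu$ along the path is $O(|\xi|^\nu)$. The orbit therefore reaches $y=1$ at
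\begin{equation}\label{z1}
z_1=\xi^{\sigma_\mu}\bigl(z_0+O(|\xi|^\nu)\bigr).
\end{equation}

The flow over a fixed time takes $\Sigma$ into this chart. Let $z_0$ and $\xi$ be the coordinates of the image point, and put $\eta=\xi\circ R$. The curves $\xi=0$ and $\eta=0$ lie on $W^s(P)$ and $W^u(P^*)$. By (B3), $(\xi,\eta)$ are coordinates on $\Sigma$. For $\mu=0$, the image of $\xi=0$ is a curve $z=g_0g(\eta)$ with $g_0\ne0$ and $g(0)=1$. It is transversal to the field $-\sigma z$, which means that $g'(0)/\sigma\notin\R$.

The regular transition from $y=1$ to $\Sigma'$ has the form
\[
z_1\mapsto\mu v_1+L_1z_1+O(|z_1|^2+|\mu|^2),
\]
where $L_1$ is real-linear and invertible. Choose the coordinate on $\Sigma'$ so that $L_1(g_0z)=z$. By (B2), $\rho v_1\ne v_1$. Now put $\xi=\epsilon_kX$ and $\mu=\epsilon_k^\nu M$ in \eqref{z1}. Since $\mu\log\epsilon_k\to0$, we have $\epsilon_k^{-\nu}\epsilon_k^{\sigma_\mu}\to1$, and \eqref{Tk} follows.
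\end{proof}

Denote by $F_{k,M}$ the return map for $\mu=\epsilon_k^\nu M$, written in the coordinates $(X,Y)=(\xi,\eta)/\epsilon_k$. The equality $F_{k,M}(X,Y)=(X',Y')$ is equivalent to
\begin{equation}\label{cross}
\Psi_k(X,Y',M;\epsilon_kY,\epsilon_kX')=0,
\end{equation}
where
\[
\Psi_k(X,Y,M;\eta,\xi)=\mathcal T_k(X,\eta,M)-\rho\,\mathcal T_k(Y,\xi,M).
\]
By Lemma~\ref{passage}, $\Psi_k$ converges to
\[
\Psi=X^\sigma g(\eta)-\rho\bigl(Y^\sigma g(\xi)\bigr)+Mv,\qquad v=v_1-\rho v_1\neq0,\quad \rho v=-v .
\]
At $\eta=0$, the Jacobian of the limit in \eqref{Tk} with respect to $(X,\eta)$ is a non-zero constant times $X^{2\nu-1}$. From $T_\mu RF_\mu=RT_\mu$ we get
\begin{equation}\label{jac}
\det DF_{k,M}(X,Y)=(X/Y')^{2\nu-1}+o(1),
\end{equation}
uniformly when $X,Y,X',Y'$ stay in a compact subset of $(0,\infty)$ and $M$ is bounded.

\subsection{The limit equation---intersection of two spirals}
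For $k\to\infty$, relation \eqref{cross} turns into
\begin{equation}\label{spirals}
X^\sigma-\rho(Y^\sigma)+Mv=0,\qquad X,Y>0,
\end{equation}
where we write $Y$ for $Y'$. Applying $-\rho$, we see that this equation is invariant under $X\leftrightarrow Y$.

A solution is called \emph{simple} if the derivative in $(X,Y)$ is invertible. It is called a \emph{fold} if the derivative in $(X,Y,M)$ has rank two and $M$ has a non-degenerate critical point there on the curve of solutions. Both kinds of solutions persist under $C^2$-small perturbations of the equation.

\begin{lemma}\label{fold}
For every $\delta_0\in(0,1)$ there is $M_0\ne0$ for which \eqref{spirals} has a fold $(X_f,Y_f)$ and a simple solution $(X_p,Y_p)$ with
\[
(X_f/Y_f)^{2\nu-1}<\delta_0,\qquad (X_p/Y_p)^{2\nu-1}<\delta_0 .
\]
\end{lemma}

\begin{proof}
Equation \eqref{spirals} can be written as $X^\sigma=\rho(Y^\sigma+Mv)$. The spiral $Y^\sigma$ meets the line $\R v$, so $Y^\sigma+Mv$ vanishes at some $(\hat Y,\hat M)$ with $\hat M\neq0$. As $\sigma\notin\R$, the intersection is transversal, and $(Y,M)\mapsto\rho(Y^\sigma+Mv)$ is a local diffeomorphism there.

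So for small $X=e^s$ we obtain a regular curve of solutions, on which $Y\to\hat Y$ as $s\to-\infty$ and
\[
M=\hat M+Ce^{\nu s}\cos(\kappa s+\phi)+O(e^{2\nu s}),\qquad C\ne0 .
\]
This expansion can be differentiated. For large negative $s$ the critical points $s_1>s_2>\dots$ of $M$ are non-degenerate, and $s_j\to-\infty$. The critical values satisfy $(M_{j+1}-\hat M)/(M_j-\hat M)\to-e^{-\pi\nu/\kappa}$.

Thus, for large $j$, the value $M_j$ lies strictly between $M_{j-1}$ and $M_{j-2}$. It is taken at the fold $s_j$, and also at a non-critical point of $(s_{j-1},s_{j-2})$, which is a simple solution. At both points $X/Y\to0$ as $j\to\infty$. This proves the lemma for $\nu>1/2$. For $\nu<1/2$ we exchange $X$ and $Y$.
\end{proof}

We fix such $M_0$, $(X_f,Y_f)$ and $(X_p,Y_p)$. The number $\delta_0$ is specified in Section 6.

\subsection{The H\'enon limit}
\begin{proposition}\label{henon}
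Let $\delta=(X_f/Y_f)^{2\nu-1}$. There are affine changes of the variables $(X,Y)\mapsto(x,y)$ and of the parameter $M\mapsto\alpha$, depending on $k$, after which $F_{k,M}$ converges to
\begin{equation}\label{H}
(x,y)\mapsto(x^2+\alpha-\delta y,\ x).
\end{equation}
The convergence is uniform on compact sets, with all derivatives in $(x,y,\alpha)$. Bounded values of $\alpha$ correspond to $M\to M_0$.
\end{proposition}

\begin{proof}
At the fold, the vectors $\partial_X\Psi$ and $\partial_Y\Psi$ are non-zero and parallel. Choose linear coordinates in the target in which their second components vanish. Solving the first scalar equation for $Y$, we write $\Psi_k=0$ as
\[
Y=\mathcal Y_k(X,M,\eta,\xi),\qquad \mathcal G_k(X,M,\eta,\xi)=0 .
\]
At $(X_f,M_0,0,0)$ the limit functions satisfy
\[
\mathcal G=\mathcal G_X=0,\qquad
\mathcal Y_X\,\mathcal G_{XX}\,\mathcal G_M\,\mathcal G_\eta\,\mathcal G_\xi\ne0 .
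\]
The first factor is non-zero because $\partial_X\Psi\ne0$, and the next two by the definition of a fold. The last two are non-zero because $g'(0)/\sigma\notin\R$, so that $\partial_\eta\Psi$ is not parallel to $\partial_X\Psi$, and $\partial_\xi\Psi$ is not parallel to $\partial_Y\Psi$.

By the implicit function theorem there are $(X_k,Y_k,M_k)\to(X_f,Y_f,M_0)$ such that
\[
\mathcal Y_k=Y_k,\qquad \mathcal G_k=\partial_X\mathcal G_k=0\qquad\text{at}\quad (X_k,M_k,\epsilon_kY_k,\epsilon_kX_k).
\]
Put
\[
X=X_k+\epsilon_kC_1x,\qquad Y=Y_k+\epsilon_kC_1\mathcal Y_X\,y,\qquad M=M_k+\epsilon_k^2C_2\alpha ,
\]
and likewise for $X',Y'$. In \eqref{cross} the arguments $\eta=\epsilon_kY$ and $\xi=\epsilon_kX'$ then vary by $O(\epsilon_k^2)$. Divide the first equation by $\epsilon_k$ and the second by $\epsilon_k^2$. By Taylor's formula they converge, with all derivatives, to
\[
y'=x,\qquad
\tfrac12\mathcal G_{XX}C_1^2x^2+\mathcal G_MC_2\alpha+\mathcal G_\eta\mathcal Y_XC_1y+\mathcal G_\xi C_1x'=0 .
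\]
With $C_1=-2\mathcal G_\xi/\mathcal G_{XX}$ and $C_2=-\mathcal G_\xi C_1/\mathcal G_M$ this is a map of the form \eqref{H}. The coefficient $\delta$ is its Jacobian, whose value is given by \eqref{jac}.
\end{proof}

\subsection{A symmetric horseshoe with a tangency}
A tangency between two curves depending on a parameter is called \emph{generic} if it is quadratic and unfolds with non-zero speed. Let $\ell=\{X=Y\}$ be the line of fixed points of $R$, and let $e_\pm=(1,\pm1)$.

\begin{proposition}\label{horseshoe}
There is an arbitrarily small interval around $M_0$ on which, for all large $k$, the map $F=F_{k,M}$ has the following properties.
\begin{enumerate}
\item It has an $R$-invariant hyperbolic set $\mathcal K$, continuous in $M$, on which it is conjugate to the full shift on two symbols.
\item The set $\mathcal K$ contains a fixed point $p$ with $0<\det DF(p)<1$.
\item The line $\ell$ crosses $W^s(p)$ and $W^u(p)$ transversally, at points where $e_-$ is also transversal to these curves.
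\item For some $M$ in the interval, $W^u(p)$ and $W^s(p)$ have a generic tangency.
\end{enumerate}
\end{proposition}

\begin{proof}
The points $(X_p,Y_p)$ and $(Y_p,X_p)$ are two distinct simple solutions of \eqref{spirals}. Near them the equation $\Psi_k=0$ can be solved as $(X,Y)=\Phi_k^i(M;\eta,\xi)$, $i=1,2$. These functions are holomorphic and uniformly convergent on a fixed neighbourhood of $(M_0;0,0)$. For any sequence of symbols $i_j\in\{1,2\}$, consider the system
\begin{equation}\label{seq}
(X_j,Y_{j+1})=\Phi_k^{i_j}(M;\epsilon_kY_j,\epsilon_kX_{j+1}),\qquad j\in\mathbb Z .
\end{equation}
Its right-hand side is a contraction in the supremum norm, with constant $O(\epsilon_k)$. So it has a unique solution, which by \eqref{cross} is an orbit of $F$. These orbits form $\mathcal K$. The linearization of \eqref{seq} gives invariant horizontal and vertical cones, with expansion at least of order $1/\epsilon_k$, so $\mathcal K$ is hyperbolic. It is $R$-invariant by uniqueness. The constant sequence $i_j=1$ gives a fixed point $p$ close to $(X_p,Y_p)$, and the second claim follows from \eqref{jac}.

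Take a compact interval $\Delta\subset(0,\infty)$ containing $X_p,Y_p,X_f,Y_f$ in its interior. Solve \eqref{seq} for $j\ge0$ only, with all $i_j=1$ and with $Y_0\in\Delta$ prescribed. This gives an arc $X=s_k(Y,M)$ of $W^s(p)$. In the same way, the equations with $j<0$ give an arc $Y=u_k(X,M)$ of $W^u(p)$ over $\Delta$. The contraction argument also works for complex values of the arguments. Hence $s_k$ and $u_k$ converge, with all derivatives, to functions of $M$ alone, equal to $X_p$ and $Y_p$ at $M_0$. The arcs are thus almost vertical and almost horizontal, which proves the third claim.

The intersections of the second arc, mapped by $F$, with the first one are the solutions of
\[
\Psi_k\bigl(X,Y,M;\epsilon_ku_k(X,M),\epsilon_ks_k(Y,M)\bigr)=0 .
\]
The left-hand side is the difference of two regularly parametrized curves on $\Sigma'$, namely the forward image of the unstable arc and the backward image of the stable arc. It converges with all derivatives to the left-hand side of \eqref{spirals}. So it has a fold near $(X_f,Y_f,M_0)$, and this fold is a generic tangency of the two curves.
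\end{proof}

\section{Strange attractors and mixed dynamics}
We use the following known results on smooth one-parameter families of surface diffeomorphisms. A saddle fixed point is \emph{dissipative} if its Jacobian has modulus less than one.
\begin{itemize}
\item[(H)] There is $\delta_0\in(0,1)$ with the following property. If $0<\delta<\delta_0$, then every family sufficiently $C^4$-close to \eqref{H} on $|x|,|y|,|\alpha|\le4$ has a strange attractor carrying an SRB measure, for a set of $\alpha$ of positive measure. See \cite{BC,MV,BY}, and also \cite{BV,WY,Be}.
\item[(N)] Suppose that a dissipative saddle has a generic homoclinic tangency at some parameter value. Then arbitrarily close to this value there are intervals in which the values with a generic homoclinic tangency of this saddle are dense \cite{Ne,Ro,GTS93}.
\item[(S)] In the same situation, there are sinks for a sequence of parameters converging to the given value, and their orbits converge to the closure of the orbit of tangency \cite{GS,PT}.
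\item[(I)] The inclination lemma with a parameter: if a smooth family of arcs crosses $W^s(p)$ transversally, then its iterates contain arcs converging to any compact arc of $W^u(p)$. The convergence is $C^2$ jointly in the point and the parameter (see \cite{PT,Ro}).
\end{itemize}
In Lemma~\ref{fold} we take the number $\delta_0$ from (H).

\subsection{Proof of Theorem \ref{general}}
Part (a) follows from Proposition~\ref{henon} and (H), applied for any large $k$.

To prove (b), fix a large $k$ and write $F=F_{k,M}$. By Proposition~\ref{horseshoe} and (N), there is an interval $\mathcal J$ close to $M_0$ on which $\mathcal K$ and $p$ exist, and in which the values with a generic homoclinic tangency of $p$ are dense.

\begin{lemma}\label{dense}
Let $q$ be a periodic point of $\mathcal K$, continued over $\mathcal J$, and let $\theta>0$. The set of $M\in\mathcal J$ for which a sink passes at a distance less than $\theta$ from $q$ contains an open dense subset of $\mathcal J$. The same holds for symmetric elliptic orbits.
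\end{lemma}

\begin{proof}
Start from any $M'\in\mathcal J$ with a generic homoclinic tangency of $p$. Let $U$ be the disc of radius $\theta/2$ around $q$ at this parameter. Since $\mathcal K$ is a full shift, $U$ contains a transversal homoclinic point of $p$. So an arc of $W^u(p)$ crosses $W^s(p)$ transversally inside $U$. By (I) and the third claim of Proposition~\ref{horseshoe}, an arc of some iterate of $\ell$ does the same.

Let $\mathcal D\subset U$ be either of these two arcs. By (I), its iterates approximate the arc of $W^u(p)$ which is tangent to $W^s(p)$. Generic tangencies persist under $C^2$-small perturbations of the family. Hence an iterate of $\mathcal D$ has a generic tangency with $W^s(p)$ at a parameter $M''$ arbitrarily close to $M'$.

\emph{Sinks.} If $\mathcal D\subset W^u(p)$, this is a generic homoclinic tangency whose orbit meets $U$. By (S) there is a sink meeting $U$ for parameters arbitrarily close to $M''$. Sinks persist, so the first claim follows.

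\emph{Elliptic orbits.} In the other case, for some $j$ the curve $F^j(\ell)$ has a generic tangency with $W^s(p)$ at a point $F^j(x_0)$, where $x_0\in\ell$ and the orbit of $x_0$ meets $U$. Keep $j$ fixed and apply (I) to $F^{-1}$ and $\ell$. For large $j'$, the curves $F^j(\ell)$ and $F^{-j'}(\ell)$ have a generic tangency at a point $F^j(x)$. Here $x\in\ell$ is close to $x_0$, and the parameter is close to $M''$.

Put $N=j+j'$, and write
\[
G=DF^N(x)=\begin{pmatrix}a_{++}&a_{+-}\\ a_{-+}&a_{--}\end{pmatrix}
\]
in the basis $e_+,e_-$. The tangency means that $a_{-+}=0$.

We claim that $a_{+-}\ne0$ for large $j'$. The vector $e_-$ at $F^N(x)$ is uniformly transversal to $W^u(p)$. So the direction of its image under $DF^{-j'}$ tends to the tangent line of $W^s(p)$ at $F^j(x_0)$. This line is spanned by $DF^j(x_0)e_+$, and it is transversal to $DF^j(x_0)e_-$. Hence $Ge_-$ is not parallel to $e_-$, as claimed.

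Now let $\varphi(x,M)$ be the $e_-$-coordinate of $F^N(x)$ for $x\in\ell$, so that $\varphi_x=a_{-+}$. At the tangency $\varphi=\varphi_x=0$ and $\varphi_{xx}\varphi_M\ne0$. Thus $\varphi=0$ is a curve in the $(x,M)$-plane along which $a_{-+}$ changes sign. For each point of this curve both $x$ and $F^N(x)$ lie on $\ell$. So the orbit of $x$ is symmetric, $F^{2N}(x)=x$, and $DF^{2N}(x)=RG^{-1}RG$. Consequently
\[
\det DF^{2N}(x)=1,\qquad \operatorname{tr}DF^{2N}(x)=2+\frac{4\,a_{+-}\,a_{-+}}{\det G}.
\]
On one of the two branches of the curve the trace is slightly less than $2$. This branch gives an open interval of values of $M$, adjacent to the tangency value, with a symmetric elliptic orbit meeting $U$.
\end{proof}

Intersect the open dense sets of Lemma~\ref{dense} over all periodic points $q$ of $\mathcal K$ and all $\theta=1,\frac12,\frac13,\dots$ This gives a residual subset of $\mathcal J$ on which $\mathcal K$ lies in the closure of the sinks and in the closure of the symmetric elliptic orbits. The involution $R$ maps sinks to sources and preserves $\mathcal K$, so $\mathcal K$ also lies in the closure of the sources.

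Finally, $\mu=\epsilon_k^\nu M$ and $M_0\ne0$. If the interval in Proposition~\ref{horseshoe} is small, different $k$ give disjoint intervals of $\mu$, which tend to $0$. This proves Theorem~\ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}
By Lemma~\ref{reduction}, Theorem~\ref{cycle} and the persistence of (B1)--(B3), the flows on $\mathcal M_{h(m)}$ have a non-degenerate symmetric Bykov cycle at some $m$ close to $m_*$. This holds for every $(\I,b)$ close enough to $(\I_0,b_0)$ with $b_3\ne0$. The trace at the saddle-focus is non-zero, so $\nu\ne1/2$. Since $h'(m)\ne0$, Theorem~\ref{general} gives (i) and (iii).

The only critical values of $E$ are $\pm|b|$. The energies used here are close to the value of $b_1$ at $(\I_0,b_0)$, in the frame of Lemma~\ref{reduction}. As $b_2\neq0$ there, these levels are regular.

To prove (ii), let $\phi_t$ be the flow of \eqref{red}, and let $\mathcal C$ be the Borel set of points at which
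\[
\liminf_{t\to+\infty}t^{-1}\log\|D\phi_t\|>0 .
\]
Take an energy $h$ as in (i). The stable manifolds of the points which are typical for the SRB measure fill a set of positive area in $\Sigma$, and all their points have a positive exponent \cite{PS}. The return time is bounded on the region of Proposition~\ref{henon}. Hence $\mathcal C\cap\mathcal M_h$ has positive three-dimensional volume. This holds for a set of $h$ of positive measure, and Fubini's theorem gives (ii). \qed

\begin{remark}
Statements (i) and (ii) depend on the system only through one fixed $k$ and the open condition in (H). They therefore survive every sufficiently small smooth perturbation of \eqref{red} which retains an energy integral close to $E$. Examples are a small change of the potential and the addition of a rotor with a small constant momentum.
\end{remark}

\subsection{Conclusion}
The condition $\I a\parallel a$ is known to guarantee an invariant volume in the Suslov problem. We have shown that, whenever it fails, a suitable position of the centre of mass leads to strange attractors and to mixed dynamics.

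Our argument is local in $b$, and the attractors it produces are small. It does not cover centres of mass far from the plane $\langle a,b\rangle=0$, or near the two lines excluded in \eqref{cond}. We also make no claim about the particular attractors computed in \cite{BBK}. It would be interesting to know whether all heavy unbalanced tops outside a set of positive codimension have strange attractors on some energy levels, and whether the energies with mixed dynamics form a set of positive measure.

\end{document}
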